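# Toral Automorphisms as Products of Two Reversible Ones

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that, for $n\ge 51$, every matrix in $\mathrm{GL}(n,\mathbb Z)$ is the product of two matrices that have an involutory reversing symmetry in $\mathrm{GL}(n,\mathbb Z)$. Equivalently, every automorphism of the $n$-torus is a composition of four involutory automorphisms. The numbers two and four cannot be lowered. Thus the four involutions theorem for matrices over a field holds over the integers in all these dimensions. We also treat affine transformations of the torus and the group $\mathrm{PGL}(n,\mathbb Z)$.

## Introduction

The automorphisms of the torus $\mathbb T^n=\mathbb R^n/\mathbb Z^n$ form the group $\mathrm{GL}(n,\mathbb Z)$. They include the cat maps and supply basic examples of chaotic dynamics. Such a map is *reversible* if it is conjugate to its inverse within the group. The most useful case is conjugation by an involution, which amounts to writing the map as a product of two involutions; see [1, 2] for background.

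Baake and Roberts classified reversibility for $n=2$ in [3] and took up general $n$ in [4]. They found that it becomes a severe restriction as $n$ grows. The characteristic polynomial has to be self-reciprocal, and even then an obstruction remains, which comes from the ideal classes of an order. Whether a given matrix is reversible can be decided [5]. This leaves the question of how far an arbitrary automorphism can be from a reversible one. How many reversible factors, or how many involutions, are needed to build it?

Over a field, Gustafson, Halmos and Radjavi [6] proved that every matrix of determinant $\pm1$ is a product of four involutions. For $\mathrm{GL}(n,\mathbb Z)$ with $n\ge3$, Ishibashi [7] obtained the bound $3n+9$, and Laffey [8] obtained $41$ for large $n$. Arlinghaus, Vaserstein and You [9] gave a uniform bound for Dedekind rings of arithmetic type, and the bound five for rings of stable range one, a class that does not contain $\mathbb Z$. They also showed that there is no bound at all over $\mathbb C[x]$. The Euclidean algorithm alone therefore cannot settle the integral problem.

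The aim of this article is to give the exact answer in all large dimensions: **for $n\ge51$, two reversible factors and four involutions always suffice, and neither number can be lowered.**

As in Sourour's approach over fields [10], we write $M=YX^{-1}$ and prescribe the characteristic polynomials of both factors. Over $\mathbb Z$, this leaves one ideal class uncontrolled. We show that the ideal has two special generators whose degrees are bounded by an absolute constant. From these we build a characteristic polynomial for which the class is reversible. The exponent argument behind the degree bound is adapted from work on bounded generation by Carter and Keller [11] and, more closely, by Morgan, Rapinchuk and Sury [12].

Section 1 collects the algebraic and arithmetic background. Section 2 contains the theorem and its proof. Section 3 deals with affine and projective transformations, and with what remains open.

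## 1. Setting the stage

### 1.1 Reversing symmetries and involutions

A *reversing symmetry* of $M\in\mathrm{GL}(n,\mathbb Z)$ is an element $R$ of this group with $RMR^{-1}=M^{-1}$. An *involution* is an element with $R^2=\mathbf 1$, the identity included. We call $M$ *strongly reversible* if it has an involutory reversing symmetry. Since $M=(MR)R$, this holds if and only if $M$ is a product of two involutions. The property is preserved by conjugation, inversion, transposition and change of sign.

The lower bounds follow from an argument of Halmos and Kakutani [13].

**Fact 1.** *For $n\ge5$, some matrix in $\mathrm{SL}(n,\mathbb Z)$ is neither reversible nor a product of three involutions.*

*Proof:* Take a prime $p\equiv1 \pmod n$, an element $\zeta\in\mathbb F_p^\times$ of order $n$, and a lift of $\zeta\mathbf 1$ to $\mathrm{SL}(n,\mathbb Z)$. The lift is irreversible because $\zeta^2\ne1$. If $\zeta\mathbf 1=R_1R_2R_3$ modulo $p$, then $\zeta R_3=R_1R_2$ is reversible. So is its square $\zeta^2\mathbf 1$, which contradicts $\zeta^4\neq1$. $\square$

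### 1.2 Matrices and ideals

Put $S=\mathbb Z[x]$ and $\Lambda=\mathbb Z^n$. For an integer matrix $Y$, let $\Lambda_Y$ be the $S$-module $\Lambda$ with $x$ acting as $Y$. For a monic $f\in S$ of degree $n$, we write $\mathcal O=S/(f)$. We need the following form of the Latimer–MacDuffee correspondence [14], in which $f$ may be reducible.

**Lemma 1.** *Let $Y$ have characteristic polynomial $f$, and let $Sv$ have finite index in $\Lambda_Y$. If $I\subset S$ is the annihilator of $\Lambda_Y/Sv$, then $\Lambda_{Y^t}\simeq I\mathcal O$.*

*Proof:* We have $Sv\simeq\mathcal O$. Also $\mathrm{Hom}(\mathcal O,\mathbb Z)\simeq\mathcal O$, because the coefficient of $x^{n-1}$ in a product defines a unimodular pairing on $\mathcal O$. Restriction thus embeds $\Lambda_{Y^t}=\mathrm{Hom}(\Lambda_Y,\mathbb Z)$ in $\mathcal O$, with cokernel $\mathrm{Hom}(\Lambda_Y/Sv,\mathbb Q/\mathbb Z)$. The image is the annihilator of this cokernel, which is $I\mathcal O$. $\square$

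For a Laurent polynomial $g$, put $\bar g(x)=g(1/x)$. Fix $\sigma=\pm1$ and consider the reciprocity condition
$$x^n\bar f=-\sigma f. \tag{1}$$
If a monic $f$ of degree $n$ satisfies (1), then $f(0)=-\sigma$. So $x$ is a unit of $\mathcal O$, and the bar induces an automorphism of $\mathcal O$. Our reversing symmetries will come from the next observation.

**Lemma 2.** *Let $f$ be monic of degree $n$ and satisfy (1). Suppose that*
$$f=x^i k\bar h-\sigma x^j\bar k h+\rho\, h\bar h$$
*with $h,k\in S$ and $\rho\in\mathbb Z[x^{\pm1}]$, where $h$ is not a zero divisor in $\mathcal O$. Let $\mathfrak a=\bar{\mathfrak a}$ be an ideal of $\mathcal O$. Then every matrix $Y$ with $\Lambda_Y\simeq\mathfrak a\cdot(h,k)$ is strongly reversible.*

*Proof:* On $\mathcal O\otimes\mathbb Q$, define $\theta(z)=\bar z\,h/\bar h$. Then $\theta^2=1$ and $\theta(gz)=\bar g\,\theta(z)$. Moreover,
$$\theta(h)=h,\qquad \theta(k)=\sigma x^{-j}(x^ik+\rho h).$$
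Hence $\theta$ preserves $\mathfrak a\cdot(h,k)$, and it conjugates multiplication by $x$ into its inverse. $\square$

We also recall two determinant formulas. A matrix is *Hessenberg* if it vanishes below the first subdiagonal.

**Fact 2.** *For a square matrix $T$, a vector $v$ and a linear form $\psi$,*
$$\det(x-T-v\psi)=\det(x-T)-\psi\bigl(\mathrm{adj}(x-T)\,v\bigr).$$
*If $T$ is Hessenberg with subdiagonal entries $t_1,t_2,\dots$, then the $i$-th entry of the first column of $\mathrm{adj}(x-T)$ is $t_1\cdots t_{i-1}\,p_i$. Here $p_i$ is the characteristic polynomial of $T$ with its first $i$ rows and columns deleted.* $\square$

In particular, if $v,Tv,T^2v,\dots$ begins with a basis, then a suitable $\psi$ gives $T+v\psi$ any prescribed monic characteristic polynomial. This is the *pole placement* of control theory.

### 1.3 Some tools from number theory

We use Dirichlet's theorem on primes, Chebotarev's density theorem, and the following consequence of Ekedahl's sieve [15].

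**Fact 3.** *Let $Z$ be a closed subscheme of affine $k$-space over $\mathbb Z$, of codimension at least two over $\overline{\mathbb Q}$. Suppose that, for each prime $p$, some point of $\mathbb F_p^k$ lies outside $Z$. Then some point of $\mathbb Z^k$ lies outside $Z$ modulo every prime. For finitely many $p$, it can be taken arbitrarily close to prescribed points of $\mathbb Z_p^k$ whose reductions lie outside $Z$.* $\square$

A non-scalar integer matrix can be written as
$$M=\zeta\mathbf 1+mB, \tag{2}$$
with $\zeta\in\mathbb Z$, $m\ge1$, and an integer matrix $B$ that is non-scalar modulo every prime. The next statement is due to Laffey and Reams [16].

**Fact 4.** *If $n\ge3$, some basis of $\Lambda$ begins with vectors $e,w$ such that $Me=\zeta e+mw$.*

*Proof:* We need $e$ and $w=Be$ to be independent modulo every prime. If no eigenspace of $B$ is a hyperplane, Fact 3 applies directly. Otherwise $B=\lambda\mathbf 1+v\psi$, with $\lambda\in\mathbb Z$ and primitive $v,\psi$. We then apply Fact 3 in the affine space $\psi(e)=1$, where over any field at most one $e$ is proportional to $v$. $\square$

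The last tool is a Kummer argument of the kind used by Lenstra [17].

**Lemma 3.** *Let $-q$ be a prime number, let $A,L\ge1$, and let $\beta$ be coprime to $L$. There is an integer $c\equiv\beta\pmod L$, coprime to $q$, such that the order of $q$ modulo $c$ is coprime to $A$.*

*Proof:* Enlarging $A$ and $L$ and lifting $\beta$, we may assume that $A$ is even and that $4qA$ divides $L$. Then $\sqrt q$ lies in the cyclotomic field $\mathbb Q(\mu_L)$. As $q<0$, one of the classes $\pm\beta$ acts trivially on $\sqrt q$. Choose $\beta'>1$ in that class. Let $E$ be the largest divisor of $\beta'-1$ composed of primes dividing $A$. It is even. Choose $\vartheta$ with $\vartheta^E=q$.

We claim that $\mathbb Q(\vartheta)\cap\mathbb Q(\mu_{LE})=\mathbb Q(\sqrt q\,)$. Let the intersection have degree $i$. The norm of $\vartheta$ to it is $\vartheta^{E/i}$ times a root of unity. So the real number $|q|^{1/i}$ lies in an abelian extension of $\mathbb Q$, and generates a normal field. This forces $i\le2$ and proves the claim.

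Consequently, the automorphism of $\mathbb Q(\mu_{LE})$ given by $\beta'$ extends to an automorphism of the Galois extension $\mathbb Q(\vartheta,\mu_{LE})$ that fixes $\vartheta$. Chebotarev's theorem gives a prime $c'\equiv\beta'\pmod{LE}$ modulo which $q$ is an $E$-th power. The order of $q$ then divides $(c'-1)/E$, which is coprime to $A$. Take $c=\pm c'$. $\square$

## 2. Factorization in $\mathrm{GL}(n,\mathbb Z)$

**Theorem 1.** *Let $n\ge51$. Every $M\in\mathrm{GL}(n,\mathbb Z)$ is a product of two strongly reversible matrices, and hence of four involutions, in $\mathrm{GL}(n,\mathbb Z)$. Both numbers are optimal.*

Optimality is Fact 1. The construction of the factors occupies the rest of this section.

### 2.1 Two matrix pencils

Let $V$ and $W$ be free modules of ranks $d+1$ and $d$, over $\mathbb Z$ or over a field. Let $\pi:V\to W$ be surjective. Fix a generator $u$ of its kernel and a basis of $W$. For a linear map $\xi:V\to W$, put
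$$b_1=\xi(u),\qquad b_{i+1}=\xi(v_i)\quad\text{where }\pi(v_i)=b_i .$$
Other choices of the $v_i$ change each $b_i$ only by a combination of its predecessors. So $b_1\wedge\dots\wedge b_i$ is a well-defined homogeneous polynomial function of $\xi$. Put $\Delta(\xi)=\det(b_1,\dots,b_d)$.

If $s$ is a section of $\pi$ and $T=\xi s$, we may take $b_i=T^{i-1}b_1$. The cokernel of the pencil $x\pi-\xi:V[x]\to W[x]$ is then $W/\langle b_1,\dots,b_d\rangle$, with $x$ acting as $T$. Over a field, it vanishes precisely when $\Delta(\xi)\neq0$.

We need one map $\xi$ that works for two surjections $\pi_1,\pi_2$ at once. Write $\Delta_1,\Delta_2$ for the corresponding determinants.

**Lemma 4.** *Let $\mathbb F$ be any field and $d\ge1$. Every non-zero value of $\Delta_1$ is attained at some $\xi$ with $\Delta_2(\xi)\ne0$.*

*Proof:* By Kronecker's classification of pencils [18], there are decompositions $V=V_0\oplus V_1$ and $W=W_0\oplus W_1$ of the following kind. Both $\pi_i$ map $V_1$ isomorphically onto $W_1$. The spaces $V_0,W_0$ have bases $z_0,\dots,z_j$ and $g_1,\dots,g_j$ with
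$$\pi_1z_i=g_i,\qquad \pi_2z_i=g_{i+1}\qquad(g_0=g_{j+1}=0).$$
We use induction on $d$.

*Case $j=0$.* Both kernels are spanned by $z_0$, and the claim is clear for $d=1$. For $d>1$, fix $\xi z_0=b\neq0$. Up to non-zero constants, the $\Delta_i(\xi)$ are the determinants of the induced maps $V_1\to W/\mathbb Fb$. The induction hypothesis applies.

*Case $j=d$.* Take $\xi=\pi_1+\pi_2$, except that $\xi z_{d-1}=g_{d-1}+tg_d$. Both sequences $(b_i)$ are triangular with respect to the $g_i$, in opposite orders. So $\Delta_1$ is a non-zero constant times $t$, while $\Delta_2$ is a non-zero constant.

*Case $0<j<d$.* Apply the induction hypothesis to the maps $\mathbb F\oplus V_1\to W_1$ that vanish on $\mathbb F$ and equal $\pi_i$ on $V_1$. This gives $b\in W_1$ and $\xi_1:V_1\to W_1$ such that $b$ is cyclic for both $T_i=\xi_1\pi_i^{-1}$, with $\det(b,T_1b,\dots)$ prescribed. Adding a map $b\psi$ to $\xi_1$ changes neither determinant. By pole placement, we may thus assume that $T_2$ is nilpotent.

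Put $\xi=\xi_1$ on $V_1$ and $\xi=\pi_1+\pi_2$ on $V_0$, except that $\xi z_j=g_j+b$. Modulo predecessors, the sequence for $\pi_1$ is $g_1,\dots,g_j,b,T_1b,\dots$, so $\Delta_1$ can be prescribed. In the cokernel of $x\pi_2-\xi$, we have
$$(x-1)g_{i+1}=g_i\quad(0\le i<j),\qquad g_j=-b,\qquad x^{d-j}b=0 .$$
The cokernel is generated by $b$, which is annihilated by $(x-1)^j$ and by $x^{d-j}$. Hence it vanishes. $\square$

**Proposition 1.** *Let the ground ring be $\mathbb Z$, and let $d\ge2$ and $N_0>1$. There is a $\xi$ such that $\Delta_1(\xi)=1$, the integer $\Delta_2(\xi)$ is coprime to $N_0$, and the vectors $b_1,\dots,b_{d-1}$ for $\pi_2$ are part of a basis of $W$.*

*Proof:* Let $u$ generate $\ker\pi_1$. The group $\Gamma=\{g\in\mathrm{SL}(V): gu=u\}$ acts on $W=V/\langle u\rangle$, hence on the maps $\xi$. It preserves the hypersurface $H=\{\Delta_1=1\}$.

This action is transitive over every field. Indeed, given $\xi\in H$, pole placement provides a section $s$ of $\pi_1$ for which $T=\xi s$ is nilpotent. The vectors $v_0=u$ and $v_i=sT^{i-1}\xi u$, for $1\le i\le d$, satisfy $\xi v_{i-1}=\pi_1v_i$ and $\xi v_d=0$. They form a basis whose determinant is the same for all $\xi\in H$, and any two such bases differ by an element of $\Gamma$. The same formulas define an integer point $\xi_0\in H$.

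Let $Z$ be defined by $b_1\wedge\dots\wedge b_{d-1}=0$ for $\pi_2$. Describe $\xi$ by the pair $(b_1,T)$, using a section of $\pi_2$. Then $\xi\in Z$ means that $b_1$ lies in a $T$-invariant subspace of some dimension $i\le d-2$. Such subspaces depend on $i(d-i)$ parameters, and each imposes $i(d-i)+(d-i)$ conditions. So $Z$ has codimension at least two. As $Z$ is a cone, none of its components lies in $H$. Hence $Z\cap H$ has codimension at least two in $H$.

By Gaussian elimination, a fixed product of elementary matrices with variable entries defines a polynomial map $\gamma:\mathbb A^k\to\Gamma$ over $\mathbb Z$ that is surjective over every field. By transitivity, the pairs $(g,z)$ with $g\gamma(z)\xi_0\in Z$ have codimension at least two in $\Gamma\times\mathbb A^k$. Since $\Gamma(\mathbb Z)$ is Zariski dense, we can fix $g\in\Gamma(\mathbb Z)$ for which these $z$ have codimension at least two in $\mathbb A^k$.

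For each prime $p$, Lemma 4 gives $z\in\mathbb F_p^k$ with $\Delta_2(g\gamma(z)\xi_0)\neq0$, and such a point avoids $Z$. Now apply Fact 3, prescribing these residues at the primes dividing $N_0$. $\square$

### 2.2 Prescribing both characteristic polynomials

Let $M\in\mathrm{GL}(n,\mathbb Z)$ be non-scalar, with $n\ge4$, and write it as in (2). Put $\sigma=\det M$, so that $\zeta^n\equiv\sigma\pmod m$.

**Proposition 2.** *There is an ideal $J=(a,x-r)$ of $S$, with $a$ coprime to $210\,m$ and to $r$, that has the following property. Let $f_X,f\in S$ be monic of degree $n$, with*
$$x^n\bar f_X=-f_X,\qquad f(0)=-\sigma,\qquad f\equiv\zeta^nf_X(x/\zeta)\pmod m,\qquad f\in J. \tag{3}$$
*Then $M=YX^{-1}$, where $X,Y\in\mathrm{GL}(n,\mathbb Z)$ have characteristic polynomials $f_X$ and $f$, and:*

*(a) $X$ is strongly reversible.*

*(b) If $\alpha\equiv\zeta\pmod m$, $f(\alpha)\ne0$ and $\gcd(a,\alpha-r)=1$, then*
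$$\Lambda_{Y^t}\simeq J\cdot\bigl(f(\alpha)/m,\;x-\alpha\bigr)\,\mathcal O .$$

*Proof:* Take $e,w$ from Fact 4. The primitive sublattice $\Pi=M^{-1}(\mathbb Ze+\mathbb Zw)$ contains $e$, so $\Pi=\mathbb Ze+\mathbb Zu$ for some $u$. Put $V=\Lambda/\mathbb Ze$ and $W=\Lambda/\Pi$. Let $\pi_1,\pi_2:V\to W$ be induced by $\mathbf 1$ and $M^{-1}$. Their kernels are generated by $u$ and $w$.

Choose $\xi$ by Proposition 1, with $d=n-2$ and $N_0=210\,m$, and put $a=\Delta_2(\xi)$. The cokernel of $x\pi_2-\xi$ is a cyclic group of order $|a|$. It therefore has the form $S/J$ with $J=(a,x-r)$. Since $\Delta_1(\xi)=1$, the map $\xi$ is onto. So $x$ acts surjectively on $S/J$, and $\gcd(a,r)=1$.

Consider all integer matrices $X$ that fix $e$ and induce $\xi$. They have the form
$$X=X_0+u\psi_1+e\psi_2,\qquad \psi_1(e)=\psi_2(e)=0 .$$
Because $\Delta_1(\xi)=1$, the vectors $u,Xu,\dots,X^{n-2}u$ form a basis of $V$. By (3), $f_X=(x-1)f_1$ with $x^{n-1}\bar f_1=f_1$. Pole placement on $V$ lets us fix $\psi_1$ so that $X$ has characteristic polynomial $f_X$ for every $\psi_2$. As $f_X(0)=-1$, the matrix $X$ is unimodular.

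Put $Y=MX$. Then $Ye=\zeta e+mw$, and $M^{-1}$ identifies $\Lambda_Y/(Se+Sw)$ with the cokernel $S/J$ of $x\pi_2-\xi$. The vectors $b_i$ for $\pi_2$ are the classes of $M^{-1}Y^iw$. Hence
$$e,\;w,\;Yw,\;\dots,\;Y^{n-3}w$$
can be completed to a basis of $\Lambda$ in which $Y$ is Hessenberg, with subdiagonal $(m,1,\dots,1,a)$. The last diagonal entry is congruent to $r$ modulo $a$. So the characteristic polynomial $f_Y$ lies in $J$, as do the polynomials $p_1,\dots,p_{n-1}$ of Fact 2.

Adding $\psi$ to $\psi_2$ replaces $Y$ by $Y+(Ye)\psi$. Since $\psi(e)=0$, this changes $f_Y$ by $-x\,\psi(\mathrm{adj}(x-Y)e)$. By Fact 2, the possible changes are the integer combinations of
$$mx\,p_2,\;\dots,\;mx\,p_{n-1},\;mx\,a .$$
The $p_i$ listed here are monic of degrees $n-2,\dots,1$. So the possible changes are exactly the polynomials $mxg$ with $g\in J$ and $\deg g\le n-2$.

Now $f-f_Y$ lies in $J$, has degree less than $n$, and vanishes at $0$. It is divisible by $m$, because $Y\equiv\zeta X\pmod m$. As $m$ and $x$ are units modulo $J$, it is one of the possible changes. Thus we can arrange $f_Y=f$.

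For (a), note that $\Lambda_X$ is the $\mathbb Z[x^{\pm1}]$-module with generators $e,u$ and relations $(x-1)e=0$ and $f_1u=\gamma e$, for some $\gamma\in\mathbb Z$. Since $\bar f_1=x^{1-n}f_1$, the map $gu+g'e\mapsto\bar gu+\bar g'e$ respects these relations. It is an involutory reversing symmetry of $X$.

For (b), put $c=f(\alpha)/m$ and $v=(Y-\alpha)e/m\in w+\mathbb Ze$. By the Hessenberg form, $Se$ has index $m^{n-1}|a|$ in $\Lambda_Y$. So $Sv$ has index $|ac|$. The module $(Se+Sw)/Sv$ has order $|c|$, is generated by $e$, and is annihilated by $x-\alpha$. It is therefore $S/(c,x-\alpha)$. The ideals $J$ and $(c,x-\alpha)$ are comaximal, so their product is the annihilator of $\Lambda_Y/Sv$. Lemma 1 completes the proof. $\square$

The ideal $J$ does not depend on $f$. We can thus choose $f$ to suit the ideal.

### 2.3 Generators of bounded degree

Let $\mathcal P$ be a set of five rational numbers. Let $N$ be a positive multiple of $30$ and of their denominators. Let $\Sigma$ be the set of primes that divide $N$ or the numerator of a difference of two distinct points of $\mathcal P$. An integer is *$\Sigma$-free* if it has no prime factor in $\Sigma$. Congruences modulo $\Sigma$-free integers are read in $\mathbb Z[1/N]$.

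**Proposition 3.** *There is an exponent $E$, depending only on $\mathcal P$ and $N$, with the following property. Let $K=(b,x-r)$, where $b$ is $\Sigma$-free and $b\equiv1\pmod{N^E}$. For $P\in\mathcal P$, let $d_P$ be the greatest common divisor of $b$ and the numerator of $P-r$. Whenever $d_P>1$, let a non-zero $T_P\in d_P\,\mathbb Z[1/N]$ be given. Then $K=(h,k)$, where:*

*(a) $\deg h\le23$ and $h\equiv1\pmod N$;*

*(b) $k$ is monic of degree $19$ and $k\equiv x^{19}\pmod N$;*

*(c) each $h(P)$ is a $\Sigma$-free integer, with $h(P)=1$ if $d_P=1$, and $k(P)\equiv T_P\pmod{h(P)}$ if $d_P>1$.*

*Proof:* We change the generators $b$ and $x-r$ alternately. Large exponents will be needed, but they will affect only the coefficients.

*Step 1: auxiliary data.* By Lagrange interpolation, there is a multiple $L_0$ of $N$, whose set of prime factors is $\Sigma$, such that

$(\ast)$ any five values in $L_0\mathbb Z$ are taken on $\mathcal P$ by a polynomial in $NS$ of degree at most $4$.

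Choose $r_0\in N\mathbb Z$ larger than all $P\in\mathcal P$, and incongruent to all of them modulo each $p\in\Sigma$ with $p\nmid N$. This is possible because such $p$ are at least $7$. As $r$ matters only modulo $b$, we may take $r\ge r_0$ and $r\equiv r_0$ modulo a high power of $L_0$. Let $r'$ be a second integer with these two properties, and put
$$\omega=N+(x-r)(x-r'),\qquad\omega'=\omega+N,\qquad k_0=(x-r)\,\omega^9 .$$
Then $k_0\equiv x^{19}\pmod N$ and $\omega(P)>0$.

Let $G\in S$ be a primitive quintic with roots $\mathcal P$. The numbers $k_0(P)$ and $G(r)$ are non-zero. If the power of $L_0$ is high enough, their valuations at the primes of $\Sigma$ do not depend on $r,r'$. Let $\nu_P=\prod_{p\in\Sigma}p^{v_p(k_0(P))}$. Choose a power $L$ of $L_0$ with $L\nu_P^{\pm1}\in L_0\mathbb Z$ for all $P$, and put $L_1=LN^{19}$.

The number $\gcd(NG(r),L_1)$ is independent of $r$, and all its prime factors divide $N$. Fix $E$ so large that $b\equiv1\pmod{N^E}$ makes $C=(b-1)/(2N^2)$ an integer multiple of it.

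If $d_P=1$, put $\tau_P=1$. For the other $P$, choose distinct large primes $\tau_P$, dividing neither $b$ nor $T_P$, with $d_P\tau_P\equiv1\pmod L$. Use the Chinese remainder theorem to fix $r$ and $r'$ so that, for these $P$, we also have
$$r'\equiv P,\qquad (P-r)N^9\equiv T_P\pmod{\tau_P}.$$
Then $\omega(P)\equiv N$, $\omega'(P)\equiv2N$ and $k_0(P)\equiv T_P$ modulo $\tau_P$. For all $P$ we can write
$$k_0(P)=d_P\nu_P\beta_P,$$
with an integer $\beta_P$ coprime to $L\tau_P$.

*Step 2: the first generator.* By the choice of $E$, there is a $\lambda\in N\mathbb Z$ with $\lambda G(r)\equiv C\pmod{L_1}$. The polynomial
$$h_0=1+\omega\omega'\bigl(\lambda G+C-\lambda G(r)\bigr)$$
has $h_0(P)\in1+L\mathbb Z$ for all $P$, and it satisfies
$$\deg h_0\le9,\qquad h_0(r)=b,\qquad h_0\equiv1\pmod{N\omega\omega'}. \tag{4}$$

Put $Q_P=L_1(r-P)\,\omega(P)\omega'(P)$. This is an integer multiple of $L$, coprime to $\tau_P$. By $(\ast)$, adding a multiple of $(x-r)\omega\omega'$ lets us shift the five values $h_0(P)$ by arbitrary multiples of the $Q_P$ while keeping (4). Since $h_0(P)$ is $\Sigma$-free, (4) also gives $\gcd(h_0(P),Q_P)=d_P$.

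By Dirichlet's theorem, we can choose negatives $q_P$ of distinct large primes, not dividing $\tau_PQ_P\beta_P$, such that
$$d_P\tau_Pq_P\equiv h_0(P)\pmod{Q_P}.$$
In particular, $q_P\equiv1\pmod L$.

Let $\varepsilon$ be a positive common multiple of the orders of $\mathrm{GL}(10,\mathbb Z/L_1\mathbb Z)$ and of the groups $(\mathbb Z/\tau_Pq_P\mathbb Z)^\times$. Put $\eta_P=\omega'(P)/\omega(P)>1$. For the odd prime $p=|q_P|$, the powers of $\eta_P^{\varepsilon}$ are dense in $1+p^{i_P}\mathbb Z_p$, where $i_P=v_p(\eta_P^\varepsilon-1)\ge1$.

By Lemma 3, there are integers
$$c_P\equiv\beta_P\pmod{L\tau_Pq_P^{\,i_P}}$$
such that the orders of $q_P$ modulo $c_P$ and modulo $Q_P$ are coprime. We can therefore choose $s_P\ge1$ with
$$q_P^{s_P}\equiv q_P\pmod{Q_P},\qquad q_P^{s_P}\equiv1\pmod{Lc_P}. \tag{5}$$
Shifting the values of $h_0$, we obtain a polynomial $h_1$ that satisfies (4) and
$$h_1(P)=d_P\tau_Pq_P^{s_P}\qquad(P\in\mathcal P).$$
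Clearly $K=(h_1,x-r)$.

*Step 3: the second generator.* There is a positive multiple $j$ of $\varepsilon$ with
$$\eta_P^{\,j}\beta_P\equiv c_P\pmod{\tau_Pq_P^{s_P}}\qquad(P\in\mathcal P). \tag{6}$$
Indeed, the congruence modulo $\tau_P$ is automatic. By the choice of $i_P$, the remaining conditions can be met by prescribing $j/\varepsilon$ modulo powers of the distinct primes $|q_P|$.

Both $\omega$ and $\omega'$ are units modulo $h_1$. We now represent $k_0\,(\omega'/\omega)^j$ modulo $h_1$ by a monic polynomial of degree $19$. The substitution $x\mapsto r+r'-x$ has invariant ring $\mathbb Z[\omega]$. So (4) gives
$$h_1(x)\,h_1(r+r'-x)=1+\omega(\omega+N)\,U(\omega)$$
with an integer polynomial $U$ of degree at most $7$. Put
$$\chi(z)=z^{10}+(1+Nz)\,z^8\,U(1/z).$$
This polynomial is monic of degree $10$, it is divisible by $z$, and $\chi(1/\omega)=0$ in $S/(h_1)$. The ideal $(\chi,1+Nz)$ contains $z^{10}$, hence $1$. Multiplication by $1+Nz$ on $\mathbb Z[z]/(\chi)$ is thus an element of $\mathrm{GL}(10,\mathbb Z)$.

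Let $\varphi$ be the remainder of $(1+Nz)^j$ on division by $\chi$. Then $\deg\varphi\le9$ and $\varphi(0)=1$. Since $\varepsilon\mid j$, we also have $\varphi\equiv1\pmod{L_1}$. Therefore
$$k_1=(x-r)\,\omega^9\varphi(1/\omega)$$
is monic of degree $19$, with $k_1\equiv k_0\pmod{L_1}$ and $k_1\equiv k_0(\omega'/\omega)^j\pmod{h_1}$. In particular, $K=(h_1,k_1)$.

*Step 4: two corrections.* Put $\kappa_P=d_P\nu_Pc_P$. Both $\kappa_P-k_0(P)$ and $k_1(P)-k_0(P)$ lie in $L_0\mathbb Z$. By (6), $k_1(P)\equiv\kappa_P$ modulo the $\Sigma$-free integer $h_1(P)$. Hence $\kappa_P-k_1(P)\in L_0h_1(P)\mathbb Z$. By $(\ast)$, there is a $\varphi_1\in NS$ of degree at most $4$ such that
$$k=k_1+\varphi_1h_1$$
has $k(P)=\kappa_P$ for all $P$.

By (5), the number
$$\frac{d_P\tau_P-h_1(P)}{\kappa_P}=\frac{\tau_P\,(1-q_P^{s_P})}{\nu_Pc_P}$$
lies in $L_0\mathbb Z$. So there is a $\varphi_2\in NS$ of degree at most $4$ such that
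$$h=h_1+\varphi_2k$$
has $h(P)=d_P\tau_P$ for all $P$.

Now $K=(h,k)$, and (a) and (b) hold. If $d_P=1$, then $h(P)=1$. Otherwise $\kappa_P\equiv k_0(P)\equiv T_P\pmod{\tau_P}$, and both $\kappa_P$ and $T_P$ are divisible by $d_P$. This proves (c). $\square$

### 2.4 Reversibility of the second factor

*Proof of Theorem 1:* The matrices $\pm\mathbf 1$ are involutions, so let $M$ be non-scalar. If $n$ is odd, we may assume $\det M=1$, after replacing $M$ by $-M$. Let $\zeta,m,\sigma$ and $J=(a,x-r)$ be as in Proposition 2. We will construct a polynomial $f$ to which both that proposition and Lemma 2 apply.

Put $y=x+1/x$ and
$$D=\begin{cases}x-1,&\sigma=1,\ n\text{ odd},\\ x^2-1,&\sigma=1,\ n\text{ even},\\ 1,&\sigma=-1,\ n\text{ even}.\end{cases}$$
Write $n-\deg D=2\ell$. Then $\ell\ge25$. The integer polynomials of degree at most $n$ that satisfy (1) are exactly those of the form $Dx^\ell\varphi(y)$, with $\varphi\in\mathbb Z[y]$ of degree at most $\ell$. Put
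$$g_0=(x^n-\sigma)/D,\qquad\delta=\gcd(m,D(\zeta)),\qquad m_1=m/\delta .$$

*Step 1: five points.* Choose coprime integers $\alpha,t>1$ with $\alpha\equiv\zeta\pmod m$ and $30m\mid t$, such that
$$0,\;r,\;\alpha,\;\alpha^{-1},\;t,\;t^{-1}$$
are defined and distinct modulo every prime factor of $a$. This is possible because these primes are at least $11$ and do not divide $mr$. One first chooses $\alpha$ coprime to $30m$, and then $t\equiv1\pmod\alpha$.

Let $\mathcal P=\{0,\alpha,1/\alpha,t,1/t\}$. Write $y_\alpha,y_t$ for the values of $y$ at $\alpha,t$, so that
$$y_\alpha-y_t=(\alpha-t)(\alpha t-1)/(\alpha t)\neq0 .$$
Let $N$ be a power of $\alpha t$ so high that the following holds for each prime $p\mid\alpha t$:

$(\ast\ast)$ a polynomial of degree at most one whose values at $y_\alpha,y_t$ lie in $N(\alpha t)^{-\ell}\mathbb Z_p$ has its coefficients in $m\mathbb Z_p$.

Let $\Sigma$ and $E$ be as in Section 2.3. The integer $a$ is $\Sigma$-free. The set $\Sigma$ contains all prime factors of $\alpha^2-1$, $t^2-1$, $\alpha-t$ and $\alpha t-1$.

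*Step 2: a first approximation to $f$.* For $s_0,s_1\in\mathbb Z$, put
$$g=g_0+m_1x^\ell(s_0+s_1y),\qquad F=Dg,\qquad c_1=g(\alpha)/m_1,\qquad c_2=g(t).$$
Since $m$ divides $\alpha^n-\sigma=D(\alpha)g_0(\alpha)$, the integer $m_1$ divides $g_0(\alpha)$. So $c_1,c_2$ are affine functions of $(s_0,s_1)$ with integer coefficients. Their linear parts are independent. We examine them at each prime $p$, taking $s_1=0$.

- If $p\mid t$, then $c_2$ reduces modulo $p$ to the constant $1$, while the coefficient of $s_0$ in $c_1$ is a unit. By Hensel's lemma, $ac_1c_2=1$ is solvable in $\mathbb Z_p$.
- If $p\mid\alpha$, then $c_1$ reduces to the constant $1/m_1$, while the coefficient of $s_0$ in $c_2$ is a unit. The same conclusion holds.
- Otherwise $p\ge7$ and both coefficients of $s_0$ are units. So we can make $c_1c_2\not\equiv0\pmod p$.

Apply Fact 3 to the locus $c_1=c_2=0$. We obtain $s_0,s_1$ such that $a,c_1,c_2$ are pairwise coprime and $\Sigma$-free, and such that $b=ac_1c_2\equiv1\pmod{N^E}$. The ideal
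$$K=J\cdot(c_1,x-\alpha)\cdot(c_2,x-t)$$
has the form $(b,x-\tilde r)$. For it, $d_\alpha=|c_1|$, $d_t=|c_2|$ and $d_0=d_{1/\alpha}=d_{1/t}=1$.

Apply Proposition 3 with $T_P=P^{19-n}F(P)$. It gives $K=(h,k)$ with
$$h(0)=\bar h(\alpha)=\bar h(t)=1,\qquad P^{n-19}k(P)\equiv F(P)\pmod{h(P)}\quad(P=\alpha,t). \tag{7}$$

*Step 3: the polynomial $f$.* For $\rho\in\mathbb Z[y]$ of degree at most one, put
$$f_\rho=x^{n-19}k\bar h-\sigma x^{19}\bar kh+Dx^\ell\bigl(m_1(s_0+s_1y)+\rho(y)\bigr)h\bar h. \tag{8}$$
This satisfies (1). The last term involves only exponents between $\ell-24\ge1$ and $n-1$. The first term is a monic polynomial of degree $n$, because $h(0)=1$. The second is a polynomial of degree at most $42$. So $f_\rho$ is a monic integer polynomial of degree $n$. It lies in $K$, since $x$ is a unit modulo $h$.

By parts (a) and (b) of Proposition 3, $f_0\equiv F\pmod N$. Hence $F-f_0=Dx^\ell\varphi(y)$ with $\varphi\in N\mathbb Z[y]$ of degree at most $\ell$. Define $\rho\in\mathbb Q[y]$, of degree at most one, by
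$$\rho(y_P)=\varphi(y_P)/h(P)\qquad(P=\alpha,t).$$
We claim that $\rho\in m\mathbb Z[y]$. At the primes dividing $N$, which include those dividing $m$, this follows from $(\ast\ast)$.

Now let $p\nmid N$. By (7), $h(P)$ divides $F(P)-f_0(P)$ in $\mathbb Z[1/N]$. Being $\Sigma$-free, it is coprime to $D(P)P^\ell$. So both values $\rho(y_P)$ lie in $\mathbb Z_p$, and this suffices if $y_\alpha-y_t$ is a $p$-adic unit. Otherwise $p\in\Sigma$. Write $h\bar h=H(y)$ with $H\in\mathbb Z[y]$. The numbers $H(y_P)=h(P)$ are then $p$-adic units. So the two values $\varphi(y_P)/H(y_P)$ are congruent modulo $y_\alpha-y_t$, and again $\rho\in\mathbb Z_p[y]$. This proves the claim.

Put $f=f_\rho$. We have obtained
$$f\in K\subset J,\qquad f\equiv F\pmod m,\qquad f(\alpha)=F(\alpha),\qquad f(t)=F(t).$$

*Step 4: the two factors.* If $\sigma=-1$, then $m_1=m$ and $f\equiv x^n+1\pmod m$. We take $f_X=x^n-1$. If $\sigma=1$, we take
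$$f_X=x^n-1+m_1D\,\zeta^\ell x^\ell(s_0+\zeta s_1y).$$
In this case $\zeta^n\equiv1\pmod m$, while $D(x/\zeta)\equiv D(x)$ and $\zeta^2\equiv1$ modulo $\delta$. So (3) holds in both cases. Proposition 2 gives $M=YX^{-1}$, where $X$ is strongly reversible and $Y$ has characteristic polynomial $f$.

Put $c_0=D(\alpha)/\delta$. Then $f(\alpha)/m=c_0c_1$ and $f(t)=D(t)c_2$. Both products are non-zero and have coprime factors. Proposition 2(b) gives
$$\Lambda_{Y^t}\simeq J\,(c_1,x-\alpha)\,(c_0,x-\alpha)\,\mathcal O .$$
The element $x-t$ is not a zero divisor in $\mathcal O$, and
$$(x-t)\,\mathcal O=(f(t),x-t)\,\mathcal O=(c_2,x-t)\,(D(t),x-t)\,\mathcal O .$$
Multiplying by it, we find
$$\Lambda_{Y^t}\simeq\mathfrak a\cdot(h,k),\qquad \mathfrak a=(c_0,x-\alpha)\,(D(t),x-t)\,\mathcal O .$$
Since $c_0\mid\alpha^2-1$ and $D(t)\mid t^2-1$, we have $\bar{\mathfrak a}=\mathfrak a$. Multiplication by $h$ on $\mathcal O$ has determinant congruent to $1$ modulo $N$, so $h$ is not a zero divisor. By (8), Lemma 2 applies. Hence $Y^t$ is strongly reversible, and so is $Y$. $\square$

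If $m=1$, the congruence in (3) is empty, and we may always take $f_X=x^n-1$. This gives a sharper statement.

**Corollary 1.** *Let $n\ge51$, and let $M\in\mathrm{GL}(n,\mathbb Z)$ be non-scalar modulo every prime. Then there is a strongly reversible $X\in\mathrm{GL}(n,\mathbb Z)$ of order $n$ such that $MX$ is strongly reversible.* $\square$

## 3. Extensions and open cases

### 3.1 Affine transformations

Following [4], consider the group $\mathbb T^n\rtimes\mathrm{GL}(n,\mathbb Z)$ of affine transformations, with product $(v,M)(v',M')=(v+Mv',MM')$. Translations require no further factors.

**Theorem 2.** *For $n\ge51$, every affine transformation of $\mathbb T^n$ is a product of four affine involutions, and three do not always suffice.*

*Proof:* The lower bound follows from Fact 1 by taking linear parts. The map $(v,-\mathbf 1)$ is an involution, and $(v,\mathbf 1)$ is a product of two such maps. So let $M$ be non-scalar, and write $M=YX^{-1}$ as above, with $Y=R_1R_2$ a product of two involutions.

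The matrix $Y$ has a cyclic vector over $\mathbb Q$. So the linear forms fixed by $Y$ form a space of dimension at most one, and $R_1$ preserves it. Replacing both $R_i$ by $-R_i$ if necessary, we may assume that $R_1$ and $R_2$ fix no common non-zero linear form. Then
$$(\mathbf 1-R_1)\mathbb R^n+(\mathbf 1-R_2)\mathbb R^n=\mathbb R^n .$$
For $v_i\in(\mathbf 1-R_i)\mathbb R^n$, the maps $(v_i,R_i)$ are involutions. Their product is $(R_1(v_2-v_1),Y)$, whose translation part is arbitrary. Finally, $(v,M)=(v,Y)(0,X^{-1})$. $\square$

### 3.2 The groups $\mathrm{PGL}(n,\mathbb Z)$ and $\mathrm{SL}(n,\mathbb Z)$

The projective group has additional involutions, represented by matrices with $R^2=-\mathbf 1$. They do not change the answer.

**Corollary 2.** *Let $n\ge51$. Every element of $\mathrm{PGL}(n,\mathbb Z)$ is a product of four involutions, and three do not always suffice. For odd $n$, the same holds in $\mathrm{SL}(n,\mathbb Z)$.*

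*Proof:* The upper bound is Theorem 1. Suppose that the matrix of Fact 1 equals $\pm R_1R_2R_3$ with $R_i^2=\pm\mathbf 1$. Modulo $p$, the matrix $(R_1R_2)^2=\pm\zeta^2\mathbf 1$ is conjugated into its inverse by $R_1$. This again forces $\zeta^4=1$. For odd $n$, we have $\mathrm{SL}(n,\mathbb Z)\simeq\mathrm{PGL}(n,\mathbb Z)$. $\square$

### 3.3 Small dimensions

Some restriction on $n$ is necessary. The group $\mathrm{GL}(2,\mathbb Z)$ is non-elementary hyperbolic, so it has non-zero homogeneous quasimorphisms [19]. These vanish on reversible elements. Hence no bounded number of reversible factors suffices for $n=2$.

We have not determined the exact numbers for $3\le n\le50$. The threshold $51$ comes from the degree bound $23$ in Proposition 3, through formula (8), and we do not claim that it is optimal.
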